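\documentclass[11pt]{amsart}
\usepackage{mathtools, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\fam}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\SPA}{\textup{Short-PA}}

\title{Tight bounds on the VC-dimension of Presburger formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest VC-dimension of a short formula in Presburger Arithmetic is linear in its bit length. The lower bound is attained by an existential formula with three quantifiers and four inequalities, which answers a question of Nguyen and Pak. When the number of inequalities is unrestricted, we find the largest VC-dimension up to a constant factor for every fixed quantifier prefix.
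\end{abstract}

\maketitle

\section{Introduction}

The VC-dimension of a set system, which goes back to Vapnik and \v{C}ervonenkis~\cite{VC}, counts how many membership questions can be answered independently of each other. When the system is given by a first-order formula, one would like to bound this number in terms of the size of the formula. See~\cite{GJ} for such bounds over the reals, and~\cite{A+} for the model-theoretic background. Here we consider the integers with addition and order.

\subsection{Definitions of VC-dimension and short formulas}
The \emph{traces} of a family of sets $\fam$ on a set $X$ are the intersections $S\cap X$ with $S\in\fam$. If every subset of $X$ is a trace, then $X$ is \emph{shattered}. The \emph{VC-dimension} of $\fam$ is the supremum of the sizes of finite shattered sets.

\emph{Presburger Arithmetic} (PA) is the first-order theory of $(\zz,<,+)$. All our formulas are in prenex form, and their atoms are linear inequalities with integer coefficients written in binary. A formula $F(\x;\y)$ with \emph{objects} $\x\in\zz^m$ and \emph{parameters} $\y\in\zz^n$ defines the family of sets $\{\x : F(\x;\y)\}$, indexed by $\y$. We write $\VC(F)$ for its VC-dimension, and $\phi(F)$ for the bit length of~$F$. As in~\cite{NP}, the class $\SPA_{k,t}$ consists of formulas with at most $k$ variables, free or quantified, and at most $t$ inequalities. Formulas are called \emph{short} when $k$ and $t$ are fixed. Logarithms are to base~$2$.

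\subsection{Earlier bounds on VC-dimension/density}
Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko~\cite{A+} showed that a PA-formula with $n$ parameters has $O(d^n)$ traces on any $d$ objects. In other words, its \emph{VC-density} is at most~$n$. The implied constant depends on the formula, and Nguyen and Pak showed that the VC-dimension does too, even for short formulas.

\begin{theo}[\cite{NP}]\label{th:NP}
For every $d$, there is an $\exists\forall$-formula $F(x;y)\in\SPA_{10,18}$ with $\phi(F)=O(d^2)$ and $\VC(F)\ge d$. Every formula $F$ with at most $k$ variables satisfies $\VC(F)=O(\phi(F)^c)$, where $c$ and the implied constant depend only on~$k$.
\end{theo}

Their construction is randomized; its deterministic version has length $O(d^3)$. They asked whether a polynomial lower bound also holds for \emph{existential} short formulas, and suggested that it might not~\cite[\S3.2]{NP}. They also conjectured a doubly exponential upper bound for formulas with arbitrarily many variables. This conjecture was proved by Chistikov, Haase and Mansutti~\cite{CHM}. We know of no earlier improvement of either half of Theorem~\ref{th:NP}.

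\subsection{Main results}
Our first result is a linear lower bound, given by an explicit integer program.

\begin{theo}\label{th:explicit}
For every $d\ge1$, there are integers $p,q$, computable in deterministic time polynomial in $d$, such that the formula
\[
F(x;y)\,=\,\exists\, u,v,w:\quad y\le w\le y+qv-x,\qquad 0\le pw-qu\le x-(q-1)v
\]
in the class $\SPA_{5,4}$ satisfies $\phi(F)=O(d)$ and $\VC(F)\ge d$.
\end{theo}

This is optimal, as a special case of the next theorem. Suppose that the prefix of a formula has $r\ge1$ alternating blocks of quantifiers, of sizes $k_1,\dots,k_r$, listed from the outermost one. We call $(k_1,\dots,k_r;m,n)$ the \emph{type} of the formula, where $m,n\ge1$, and we put
\[
E\,=\,k_1(k_2+1)\cdots(k_r+1).
\]
Negation preserves the VC-dimension, so it does not matter which quantifier comes first. For a fixed type, let $V(t,\phi)$ be the largest VC-dimension of a formula with at most $t$ inequalities and length at most~$\phi$. Let $V(\phi)$ be the same maximum with no restriction on~$t$. Implied constants depend only on the type, unless stated otherwise. The following types are called \emph{exceptional}:
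\begin{itemize}
\item[(A)] there is only one quantified variable;
\item[(B)] there is a single block of two quantified variables, and $m=1$.
\end{itemize}

\begin{theo}\label{th:main}
For every type that is not exceptional, and all sufficiently large $t$ and~$\phi$,
\[
V(t,\phi)\,=\,\Theta\Big(\phi\cdot\min\big\{t,\ \phi/\log\phi\big\}^{E-1}\Big).
\]
The upper bound holds for every type and all $t,\phi\ge2$. The formulas giving the lower bound can be computed in deterministic time polynomial in~$\phi$.
\end{theo}

Thus the largest VC-dimension in $\SPA_{k,t}$ is $\Theta(\phi)$ whenever $k\ge5$ and $t\ge4$. The same holds for $k=4$ and large fixed $t$, by the case of formulas $F(x;y)=\exists w\,\forall v\,\Psi$. When $t$ is unrestricted, there are no exceptions:

\begin{theo}\label{th:exponent}
For every type, $V(\phi)=\Theta\big(\phi^E/(\log\phi)^{E-1}\big)$ as $\phi\to\infty$.
\end{theo}

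With $k\ge3$ variables in total, $E$ is largest when $m=n=1$ and all blocks have size one. Hence the least exponent $c$ that works in Theorem~\ref{th:NP} is exactly $2^{k-3}$. For existential formulas with $k_1$ quantifiers, it is~$k_1$.

Finally, short formulas of exceptional types do behave differently.

\begin{theo}\label{th:exceptional}
\textup{(a)} For types \textup{(A)}, we have $V(t,\phi)=O(t\log t)$ for all $t\ge2$, and $V(t,\phi)=\Theta(\min\{t\log t,\phi\})$ for large $t$ and~$\phi$.

\textup{(b)} For types \textup{(B)} and fixed $t$, we have $V(t,\phi)=O(1)$ if $n=1$, and $V(t,\phi)=O(\log\phi)$ if $n\ge2$. The latter bound is tight when $t$ is large enough. Here the constants may depend on~$t$.
\end{theo}

In particular, the VC-dimension is bounded on $\SPA_{3,t}$. For every type, Theorems~\ref{th:main} and~\ref{th:exceptional} give the order of growth for short formulas with sufficiently many inequalities: it is $1$, $\log\phi$ or~$\phi$.

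Our lower bounds extract $d$ independent bits from one residue of length $O(d)$, by looking at a rotation of the circle at the scales of its convergents. Continued fractions enter~\cite{NP,NP2} in a different way, as lists of arithmetic progressions. Closer to our method is the definition of Ostrowski digits by Hieronymi~\cite{Hie}, see also~\cite{HNP}. Composing functions by means of quantifiers is an idea that goes back to Fischer and Rabin~\cite{FR}, and exponents of the form $\prod(k_i+1)$ are familiar from real quantifier elimination~\cite{BPR}. For the upper bound in Theorem~\ref{th:main}, we eliminate a whole block by substituting points near vertices, as in Haase et al.~\cite{H+}, and keep track of the resulting period. Theorem~\ref{th:exceptional}(b) uses flat directions, following Kannan~\cite{Kan} and Eisenbrand and Shmonin~\cite{ES}.

\section{Proofs}

We first prove Theorem~\ref{th:explicit}. We then run many copies of its construction at once to get the lower bound in Theorem~\ref{th:main}. Throughout, $a\bmod b$ lies in $[0,b)$, and $\{a\}=a\bmod 1$.

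\subsection*{Proof of Theorem~\ref{th:explicit}}
Let $q_0=1$, $q_1=16$ and $q_{i+1}=16q_i+q_{i-1}$, so that $16^i\le q_i\le17^i$. Put
\begin{equation}\label{eq:pq}
p=q_d,\qquad q=q_{d+1},\qquad e_i=\lfloor q/(2q_i)\rfloor\quad(1\le i\le d).
\end{equation}
Then $\phi(F)=O(d)$. Consider the objects $x_i=(q-1)q_i+qe_i$ for $1\le i\le d$. The inequalities of $F(x_i;y)$ require both $qv-x_i$ and $x_i-(q-1)v$ to be nonnegative. At $v=q_i+e_i$ these two numbers equal $q_i$ and $e_i$. Both are less than $q-1$, so no other $v$ is possible. Therefore
\[
F(x_i;y)\quad\Longleftrightarrow\quad \exists\, w\in[y,\,y+q_i]:\ \ pw\bmod q\le e_i.
\]
Given $I\subseteq\{1,\dots,d\}$, take $y=w_0$ from Lemma~\ref{lem:bits} below, with $\gamma=0$. Then $F(x_i;y)$ holds exactly for $i\in I$. \qed

\begin{lem}\label{lem:bits}
For every $I\subseteq\{1,\dots,d\}$ and $\gamma\in\zz$, there is a residue class modulo $q$ such that the following holds for every $w_0$ in this class and every $1\le i\le d$. Consider the condition
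\begin{equation}\label{eq:arc}
(pw-\gamma)\bmod q\,\le\, e_i
\end{equation}
for integers $w$ in the window $|w-w_0|\le 2q_i$. If $i\in I$, then any $q_i$ consecutive integers in the window include a solution. If $i\notin I$, then the window has no solution.
\end{lem}

\begin{proof}
The fractions $q_{i-1}/q_i$ are the convergents of $p/q=[0;16,\dots,16]$. Hence $\gcd(q_{i-1},q_i)=1$ for all $i$, and $|q_ip/q-q_{i-1}|\le1/q_{i+1}$ for $1\le i\le d$.

We look for a real $\theta$ with $\{q_i\theta\}\in[\frac18,\frac38]$ for $i\in I$, and $\{q_i\theta\}\in[\frac58,\frac78]$ for $i\notin I$. The $i$-th requirement holds on intervals of length $1/(4q_i)$, repeated with period $1/q_i$. Since $q_{i+1}>16q_i$, each of them contains a whole interval on which the next requirement holds. So all requirements hold on some interval of length $1/(4q_d)>1/q$, and we can take $\theta\in\frac1q\zz$. Our residue class is defined by $pw_0-\gamma\equiv q\theta\pmod q$.

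Let $w=w_0+h$ with $|h|\le2q_i$. Then
\[
q_i\,\frac{pw-\gamma}{q}\,=\,q_i\,\frac{pw_0-\gamma}{q}+hq_{i-1}+h\Big(\frac{q_ip}{q}-q_{i-1}\Big).
\]
The last term has absolute value at most $2q_i/q_{i+1}<\frac18$. So the left side equals $n_i+hq_{i-1}+\rho$, where $n_i$ is an integer independent of~$h$, with $\rho\in(0,\frac12)$ if $i\in I$, and $\rho\in(\frac12,1)$ if $i\notin I$. Condition~\eqref{eq:arc} says that the left side, reduced modulo $q_i$, is at most~$\frac12$. This never happens if $i\notin I$. If $i\in I$, it happens when $q_i$ divides $n_i+hq_{i-1}$, which is true for one of any $q_i$ consecutive values of~$h$.
\end{proof}

\subsection*{Proof of the lower bound in Theorem~\ref{th:main}}
Let $s\ge2$, $T=s^E$ and $d\ge\log T$. We construct an explicit formula of the given type with
\begin{equation}\label{eq:goal}
O(s)\text{ inequalities},\qquad \phi(F)=O(sd),\qquad \VC(F)\ge Td/4.
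\end{equation}
This suffices. Indeed, take $s=\lfloor c\min\{t,\phi/\log\phi\}\rfloor$ and $d=\lfloor c'\phi/s\rfloor$. First choose the constant $c'$ so small that the length is at most~$\phi$. Then choose $c$ so small that there are at most $t$ inequalities and $d\ge\log T$.

We keep the notation~\eqref{eq:pq}. The plan is to apply Lemma~\ref{lem:bits} to the quotients of the parameter by many different numbers~$\mu$. The next lemma shows that these quotients can be prescribed independently. Its proof uses a classical count of prime powers in consecutive integers, familiar from the work of Erd\H{o}s.

\begin{lem}\label{lem:moduli}
Let $T,R\ge2$ be integers. Put $\mu_0=RT^4$, $\cM=\{\mu_0,\dots,\mu_0+T-1\}$ and $\Pi=\prod_{\mu\in\cM}\mu$. There is a subset $G\subseteq\cM$ with $|G|\ge T/2$ and the following property. For any integers $a_\mu$, $\mu\in G$, there is an integer $0\le z<\Pi$ such that
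\[
\lfloor Rz/\mu\rfloor\equiv a_\mu\pmod R\ \text{ for }\mu\in G,\qquad \mu\mid z\ \text{ for }\mu\in\cM\setminus G.
\]
\end{lem}

\begin{proof}
Let $L_\mu$ be the least common multiple of $\cM\setminus\{\mu\}$, and let $g_\mu=\gcd(\mu,L_\mu)$. Suppose that a prime power $\pi$ divides exactly $h$ elements of~$\cM$. If $h\le1$, it divides no~$g_\mu$. Otherwise it divides $h\le2(h-1)\le2\lfloor (T-1)/\pi\rfloor$ of them. By Legendre's formula, $\prod g_\mu$ divides $(T-1)!^2\le T^{2T}$. Hence $G=\{\mu: g_\mu\le T^4\}$ has at least $T/2$ elements.

For $\mu\in G$, the interval $[a_\mu\mu/R,\,(a_\mu+1)\mu/R)$ has length at least $T^4$, so it contains a multiple of~$g_\mu$. This multiple is congruent modulo $\mu$ to some multiple $z_\mu$ of~$L_\mu$. Take $z=\big(\sum_{\mu\in G}z_\mu\big)\bmod\Pi$.
\end{proof}

Unused free variables can always be added, so there are three cases to consider. In each of them, every subset $I_\mu\subseteq\{1,\dots,d\}$ below is arbitrary, and all coefficients have $O(d)$ bits.

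\medskip\noindent\textbf{Case 1: $r\ge2$ and $m=n=1$.}
Put $N=q+1$ and apply Lemma~\ref{lem:moduli} with $R=Nq$. Let $F(x;y)$ state that there is an integer $w\ge1$ such that
\begin{gather}
4\mu_0|w-x|\le x,\qquad 0\le y-\mu_0w<Tw,\label{eq:B1}\\
y\bmod w<\mu_0N,\label{eq:B2}\\
\begin{gathered}
(-w)\bmod N\le N/3,\qquad (x+w)\bmod N\le N/3,\\
pw\bmod q\le q/3,\qquad (x-pw)\bmod q\le q/3.
\end{gathered}\label{eq:B3}
\end{gather}
We first find a large shattered set, and then write $F$ with the required prefix.

Let $Z$ be a very large multiple of $R\Pi$. It does not appear in the formula. For $\mu\in G$ and $1\le i\le d$, let $x_{\mu,i}$ be the integer in $[Z/\mu,\,Z/\mu+R)$ that is congruent to $q_i$ modulo $N$ and to $e_i$ modulo~$q$. We use the parameters $y=Z+Rz$ with $0\le z<\Pi$, and write $w_\mu=\lfloor y/\mu\rfloor$. Given the sets $I_\mu$, choose $z$ by Lemma~\ref{lem:moduli} so that, for every $\mu\in G$, the number $w_\mu$ is divisible by $N$ and lies in the class modulo $q$ that Lemma~\ref{lem:bits} assigns to $I_\mu$ and $\gamma=0$. This is possible since $\gcd(N,q)=1$ and $R$ divides $Z/\mu$.

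Let $x=x_{\mu,i}$. If~\eqref{eq:B1} and~\eqref{eq:B2} hold, then $0\le y-\mu'w<\mu_0N$ for some $\mu'\in\cM$. So $w/x$ tends to $\mu/\mu'$ as $Z\to\infty$. This limit either equals $1$, or differs from $1$ by more than $1/(2\mu_0)$. Hence, for large $Z$, conditions~\eqref{eq:B1} and~\eqref{eq:B2} together are equivalent to
\[
0\le y-\mu w<\mu_0N.
\]
This implies $0\le w_\mu-w<N$. It holds whenever $0\le w_\mu-w\le q_i$, since $\mu(q_i+1)\le\mu_0N$.

The two residues in the first line of~\eqref{eq:B3} have sum congruent to $q_i$ modulo $N$, and $q_i\le N/3$. So that line is equivalent to $(-w)\bmod N\le q_i$. In the same way, the second line is equivalent to $pw\bmod q\le e_i$. Since $N\mid w_\mu$, we get
\[
F(x_{\mu,i};y)\quad\Longleftrightarrow\quad\exists\, w\in[w_\mu-q_i,\,w_\mu]:\ \ pw\bmod q\le e_i.
\]
By Lemma~\ref{lem:bits}, this holds if and only if $i\in I_\mu$. Thus $|G|d\ge Td/2$ objects are shattered.

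It remains to write $F$ in the given type. We only need to do so for $1\le x\le y$. We may assume the quantifier-free conditions $w\ge1$ and~\eqref{eq:B1}, since they will be added to the matrix at the end. They give $Tw\le y$. Define functions $f_1,\dots,f_E:\zz\to[-y,y]$, depending on $w$, by
\begin{align*}
f_h(a)&=a\bmod s^{E-h}w &&\text{if }0\le a<s^{E-h+1}w\qquad(h<E),\\
f_E(a)&=0 &&\text{if }0\le a<sw\text{ and }a\bmod w<\mu_0N,
\end{align*}
with value $-1$ in all other cases. By listing the $s$ possible quotients, we can define the graph of each $f_h$ without quantifiers, using $O(s)$ inequalities. Condition~\eqref{eq:B2} becomes $f_E\circ\dots\circ f_1(y-\mu_0w)=0$.

Call a prenex formula \emph{bounded} if its first quantifier, when there is one, is restricted to $[-y,y]$. Bounded formulas with a common prefix can be \emph{merged} without new variables:
\[
\bigwedge_{i}\ \forall u\in[-y,y]\ \,\mathbf Q\ \Psi_i(u)
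\quad\Longleftrightarrow\quad
\forall u\ \,\mathbf Q\ \bigwedge_i\big(|u-3iy|\le y\,\to\,\Psi_i(u-3iy)\big).
\]
Here $\mathbf Q$ is the rest of the prefix. The equivalence holds because each $u$ satisfies at most one of the premises. Dually, we can merge a disjunction of bounded formulas that begin with~$\exists$.

\smallskip
\emph{Claim.} Let $l_1,\dots,l_j$ be fixed, and let $g$ be a composition of $\prod(l_i+1)$ of the functions~$f_h$. Then $b=g(a)$ is defined by a bounded formula with block sizes $l_1,\dots,l_j$ and $O(s)$ inequalities. Its first block can be chosen to be either existential or universal.
\smallskip

The case $j=0$ was noted above. For $j\ge1$, put $l=l_1$ and split $g=g_{l+1}\circ\dots\circ g_1$ into compositions of equal length. With $c_0=a$ and $c_{l+1}=b$, the relation $b=g(a)$ is equivalent to each of
\begin{gather*}
\exists\, c_1,\dots,c_l:\ \bigwedge_{i=1}^{l+1}c_i=g_i(c_{i-1}),\\
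\forall\, c_1,\dots,c_l:\ \ b=g_{l+1}(c_l)\ \vee\ \bigvee_{i=1}^{l}c_i\ne g_i(c_{i-1}).
\end{gather*}
In both we may restrict $c_1$ to $[-y,y]$. By induction, every conjunct in the first formula has a bounded form beginning with $\forall$, and every disjunct in the second has one beginning with $\exists$, all with block sizes $l_2,\dots,l_j$. Merging them proves the claim.

Now split $f_E\circ\dots\circ f_1$ into $k_1$ compositions $g_1,\dots,g_{k_1}$ of length $E/k_1$. The first block of $F$ is $\exists\, w,c_1,\dots,c_{k_1-1}$. We express~\eqref{eq:B2} by the equations $c_i=g_i(c_{i-1})$, where $c_0=y-\mu_0w$ and $c_{k_1}=0$. By the claim, each has a bounded form beginning with $\forall$, with block sizes $k_2,\dots,k_r$. After adding dummy quantifiers, so does each condition in~\eqref{eq:B3}. For instance, the third one reads
\[
\forall v\in[-y,y]:\ \neg\,\big(q<3(pw-qv)<3q\big).
\]
The restriction on $v$ is harmless in all four conditions, because $1\le x,w\le y$. Merging all these formulas gives~\eqref{eq:goal}.

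\medskip\noindent\textbf{Case 2: $r=1$, $k_1\ge3$ and $m=n=1$.}
Here $E=k_1$. Apply Lemma~\ref{lem:moduli} with $R=q$, and put
\[
\delta=\lfloor q/T\rfloor,\qquad \varepsilon=\lfloor\delta/3\rfloor,\qquad H=2\mu_0q^2,\qquad J_h=\{0,s^{h-1},\dots,(s-1)s^{h-1}\}.
\]
We only use the indices $i>d/2$. For them $q_i\ge4^d\ge2T$, and so $e_i\le\varepsilon$. Every $\mu\in\cM$ can be written uniquely as $\mu_0+j_1+\dots+j_E$ with $j_h\in J_h$.

The formula has $E$ existential variables: $w,u,v$ and $c_2,\dots,c_{E-2}$. We use the abbreviations
\[
W=qw+\delta,\qquad c_1=pw+qu,\qquad c_{E-1}=x+qv.
\]
The matrix is the conjunction of the following conditions:
\begin{align}
&\textstyle\bigvee_{j\in J_1}\ 0\le c_1-jW\le\varepsilon,\label{eq:L1}\\
&\textstyle\bigvee_{j\in J_h}\ c_h-c_{h-1}=jW\qquad(2\le h\le E-2),\label{eq:L2}\\
&\textstyle\bigvee_{j\in J_{E-1}}\ 0\le c_{E-1}-c_{E-2}-jW\le\varepsilon,\label{eq:L3}\\
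&\textstyle\bigvee_{j\in J_E}\ 0\le y-c_{E-1}-(\mu_0+j)W\le x-Hj<H.\label{eq:L4}
\end{align}
For $\mu=\mu_0+j_1+\dots+j_E\in G$ and $d/2<i\le d$, put
\[
j'=j_1+\dots+j_{E-1},\qquad \lambda=q\mu(q_i+1)+\delta j'+e_i,\qquad x_{\mu,i}=Hj_E+\lambda.
\]
Note that $\delta j'+e_i<\delta T\le q$. Hence $q_i+1\le\lambda/(q\mu)<q_i+2$ and $\lambda<H$.

Suppose that the matrix holds for $x=x_{\mu,i}$. Then~\eqref{eq:L4} holds with $j=j_E$. Let $f,f'\in[0,\varepsilon]$ be the values of the middle expressions in~\eqref{eq:L1} and~\eqref{eq:L3}. Let $j''$ be the sum of the indices $j$ used in~\eqref{eq:L1}--\eqref{eq:L3}. Adding these conditions gives $c_{E-1}=j''W+f+f'$, and therefore
\[
\delta j'+e_i\,\equiv\,\delta j''+f+f'\pmod q.
\]
Both sides lie in $[0,q)$, and both $e_i$ and $f+f'$ are less than~$\delta$. So $j''=j'$ and $f+f'=e_i$. In particular, \eqref{eq:L1} holds with $j=j_1$. We conclude that $w$ satisfies
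\begin{equation}\label{eq:reduced}
f=(pw-\delta j_1)\bmod q\,\le\,e_i\qquad\text{and}\qquad 0\le y-\mu W-f^*\le\lambda,
\end{equation}
where $f^*=e_i$. Conversely, let $w$ satisfy~\eqref{eq:reduced}. Put $c_1=j_1W+f$, define $c_2,\dots,c_{E-2}$ by~\eqref{eq:L2} with $j=j_h$, and put $c_{E-1}=j'W+e_i$. Then $c_1\equiv pw$ and $c_{E-1}\equiv x$ modulo $q$, so suitable $u,v$ exist, and the matrix holds. Thus $F(x_{\mu,i};y)$ is true if and only if~\eqref{eq:reduced} has a solution~$w$.

Take $y=q^2z$ and write $w_\mu=\lfloor qz/\mu\rfloor$. Given the sets $I_\mu$, choose $z$ by Lemma~\ref{lem:moduli} so that, for every $\mu\in G$, the number $w_\mu$ lies in the class that Lemma~\ref{lem:bits} assigns to $I_\mu$ and $\gamma=\delta j_1$. For any $0\le f^*<q$, we have
\[
\frac{y-\mu W-f^*}{q\mu}=w_\mu-w+\rho,\qquad\text{where }\ \rho=\Big\{\frac{qz}{\mu}\Big\}-\frac{\delta}{q}-\frac{f^*}{q\mu}\in(-1,1).
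\]
So the second condition in~\eqref{eq:reduced} holds whenever $1\le w_\mu-w\le q_i$, and it implies $|w-w_\mu|\le q_i+2\le2q_i$. By Lemma~\ref{lem:bits}, $F(x_{\mu,i};y)$ holds if and only if $i\in I_\mu$. At least $|G|d/2\ge Td/4$ objects are shattered, which gives~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 3: $r=1$, $k_1=2$, $m=2$ and $n=1$.}
Keep the notation of Case~2, with $E=2$ and $\x=(x_1,x_2)$. The quantified variables are $w$ and $u$, and $c_1=pw+qu$. The matrix consists of~\eqref{eq:L4} with $x_2$ in place of $x$, together with
\[
\textstyle\bigvee_{j\in J_1}\ 0\le c_1-jW\le x_1-Hj<H.
\]
For the object $\x_{\mu,i}=(Hj_1+e_i,\ Hj_2+\lambda)$, the formula says exactly that~\eqref{eq:reduced} has a solution with $f^*=f$. The last paragraph of Case~2 applies without change. \qed

\subsection*{Proof of the upper bound in Theorem~\ref{th:main}}
We use the standard fact that $L$ linear inequalities with integer coefficients have at most $(L+1)^n$ patterns of truth values on~$\zz^n$.

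Let $\cH$ be a finite set of nonzero homogeneous linear forms with integer coefficients, and let $M,K\ge1$ be integers. Call a set of integer vectors \emph{$(\cH,M,K)$-definable} if it is a Boolean combination of residue classes of vectors modulo $M$, and of inequalities $h\le b$ with $h\in\cH$, $b\in\zz$ and $|b|\le K$. The \emph{weight} of $\cH$ is $\sum_{h\in\cH}(1+\log\|h\|_1)$.

Let $F$ have length at most $\phi$, and let $\tau\ge1$ be the number of distinct inequalities in it. Only $O(\sqrt\phi)$ distinct inequalities can have length below $\frac12\log\phi$. Hence $\tau=O(\min\{t,\phi/\log\phi\})$, and it suffices to prove $\VC(F)=O(\tau^{E-1}\phi)$.

The matrix of $F$ is $(\cH,1,2^{O(\phi)})$-definable, where $\cH$ has at most $\tau$ forms and weight $O(\phi)$. We eliminate the blocks one at a time, starting from the innermost, by Lemma~\ref{lem:project} below. For universal blocks we pass to complements. Put $E_i=\prod_{j>i}(k_j+1)$. By induction, just before block $i$ is eliminated, $\cH$ has $O(\tau^{E_i})$ forms and weight $O(\tau^{E_i-1}\phi)$. Eliminating this block adds $O(\tau^{k_iE_i-1}\phi)$ to $\log M$. Since $E_i\le k_iE_i\le E$, the set defined by $F$ is $(\cH,M,K)$-definable with
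\[
\log|\cH|+\log M+\log K\,=\,O(\tau^{E-1}\phi).
\]
The trace of a parameter $\y$ on $d$ given objects is determined by $\y\bmod M$ and by the truth values of $L=d\,|\cH|\,(2K+1)$ linear inequalities in~$\y$. If the objects are shattered, then $2^d\le M^n(L+1)^n$. This gives $d=O(\tau^{E-1}\phi)$. \qed

\begin{lem}\label{lem:project}
Fix $k$ and $n'$. Let $S\subseteq\zz^k\times\zz^{n'}$ be $(\cH,M,K)$-definable, where $\cH$ has at most $\nu\ge1$ forms and weight at most $\Lambda\ge1$. Then the projection of $S$ to $\zz^{n'}$ is $(\cH',M',K')$-definable, where $\cH'$ has $O(\nu^{k+1})$ forms and weight $O(\nu^k\Lambda)$, and
\[
\log M'=\log M+O(\nu^{k-1}\Lambda),\qquad \log K'=O(\log K+\log M+\Lambda).
\]
\end{lem}

\begin{proof}
We use the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}, \cite[Thm~17.2]{Sch}, with zero objective function. Let $A$ be an integer matrix with $k$ columns, all of whose minors have absolute value at most~$\Delta$. If a polyhedron $\{\uu: A\uu\le\mathbf b\}$ contains an integer point, then each of its points is within $\ell_\infty$-distance $k\Delta$ of one of its integer points.

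Write the variables as $(\uu,\z)$, and the forms as $h=a_h\uu+b_h\z$. Add the coordinate forms $u_1,\dots,u_k$ to $\cH$; this changes $\nu$ and $\Lambda$ by constant factors. For a $k$-subset $I\subseteq\cH$, let $A_I$ and $B_I$ be the matrices with rows $a_h$ and $b_h$, $h\in I$, and let $D_I=\det A_I$. We only consider those $I$ with $D_I\neq0$. Every minor of the coefficient matrix of $\cH$ is bounded in absolute value by the product of $\|h\|_1$ over its rows, and hence by $\Delta=2^\Lambda$.

Suppose that $(\uu_0,\z)\in S$. For each $h\in\cH$ and each integer $|b|\le K$, take whichever of the inequalities $h\le b$ and $h\ge b+1$ holds at $(\uu_0,\z)$. With $\z$ fixed, these define a polyhedron $P\subseteq\rr^k$. Every integer point $\uu\in P$ with $\uu\equiv\uu_0\pmod M$ satisfies $(\uu,\z)\in S$. Since $P$ lies in an orthant, it has a vertex. This vertex is $A_I^{-1}(\beta-B_I\z)$ for some $I$ and some $\beta$ with $\|\beta\|_\infty\le K+1$. By the proximity theorem in the coordinates $(\uu-\uu_0)/M$, one of the points $\uu$ above is within distance $kM\Delta$ of the vertex. It has the form
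\begin{equation}\label{eq:witness}
\uu=\frac{\eta-\adj(A_I)B_I\z}{D_I},\qquad \eta\in\zz^k,\quad \|\eta\|_\infty\le K_0:=k\Delta(K+1)+kM\Delta^2.
\end{equation}
So $\z$ lies in the projection if and only if, for some $I$ and $\eta$, the vector~\eqref{eq:witness} is integral and $(\uu,\z)\in S$.

Fix $I$ and $\eta$. The integrality of $\uu$ and its residue modulo $M$ depend only on $\z$ modulo $M'=M\prod_I|D_I|$. Moreover,
\[
D_I\,h(\uu,\z)=a_h\eta+h_I(\z),\qquad\text{where }\ h_I(\z)=\big(D_Ib_h-a_h\adj(A_I)B_I\big)\z.
\]
The coefficients of $h_I$ are $(k+1)\times(k+1)$ determinants whose rows come from $I$ and~$h$. An inequality $h\le b$ turns into an upper or lower bound on $h_I$, so we can take $K'=\lceil\Delta(K+K_0)\rceil+1$ and let $\cH'$ consist of the nonzero forms~$h_I$. Each form of $\cH$ occurs in $O(\nu^{k-1})$ sets $I$ and in $O(\nu^k)$ pairs $(I,h)$. Summing the logarithms of the bounds on the minors gives the stated estimates.
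\end{proof}

\subsection*{Proof of Theorem~\ref{th:exponent}}
By Theorem~\ref{th:main}, only the lower bound for exceptional types remains. For these $r=1$ and $E\in\{1,2\}$. For all large $s$, we construct a formula $F(x;y)$ with
\begin{equation}\label{eq:goal2}
O(s)\text{ inequalities},\qquad\phi(F)=O(s\log s),\qquad\VC(F)=\Omega(s^E\log s).
\end{equation}
Taking $s$ of order $\phi/\log\phi$ then finishes the proof. The factor $\log s$ comes from a union of many simple families, as in the work of Eisenstat and Angluin~\cite{EA} and of Gillibert, Lachmann and M\"ullner~\cite{GLM}.

Let $T=s^E$, and choose a prime $\ell$ with $T/8\le\ell^2\le T/2$. Apply Lemma~\ref{lem:moduli} with $R=8(\ell^2+2)$, and let
\[
F(x;y)\,=\,\exists\, w:\ \bigvee_{\mu\in\cM}\ 1\le x-y-\mu w\le6T^4.
\]
For $E=1$ this has the required size. For $E=2$ we rewrite it as
\[
\exists\, w,c:\ \Big(\bigvee_{0\le j<s}c=jw\Big)\wedge\Big(\bigvee_{0\le j<s}1\le x-y-c-(\mu_0+sj)w\le6T^4\Big).
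\]

To any labelings $\xi,\eta:G\to\{0,\dots,\ell^2+1\}$, Lemma~\ref{lem:moduli} assigns integers $x_\xi,y_\eta$ that are divisible by every $\mu\in\cM\setminus G$ and satisfy
\[
\lfloor Rx_\xi/\mu\rfloor\equiv8\xi(\mu)+2,\qquad\lfloor Ry_\eta/\mu\rfloor\equiv8\eta(\mu)\pmod R\qquad(\mu\in G).
\]
For $\mu\in G$, the residue $(x_\xi-y_\eta)\bmod\mu$ lies in $(\mu/R,\,3\mu/R)$ if $\xi(\mu)=\eta(\mu)$, and exceeds $9\mu/R$ otherwise. For $\mu\notin G$ it is zero. Since $T^4\le\mu/R<2T^4$, the formula $F(x_\xi;y_\eta)$ holds if and only if $\xi$ and $\eta$ agree somewhere.

Identify $\ff_\ell^2$ with a subset of~$G$. As labels we use the elements of a set $\Gamma\subseteq\ff_\ell^2$ of size $\lfloor\ell^2/4\rfloor$, and two more symbols $*$ and~$\circ$. Let $b=\lfloor\log\ell\rfloor$. For $\gamma=(\gamma_1,\gamma_2)\in\Gamma$ and $0\le\sigma<2^b$, let $C_{\gamma,\sigma}\subseteq\ff_\ell^2$ be the graph of $z\mapsto\gamma_2z^2+\gamma_1z+\sigma$. Distinct curves with the same $\gamma$ are disjoint, and curves with different $\gamma$ share at most two points. For $1\le i\le b$, let $\xi_{\gamma,i}$ equal $\gamma$ on those curves $C_{\gamma,\sigma}$ for which the $i$-th binary digit of $\sigma$ is~$1$, and equal $*$ elsewhere.

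Choose any $0\le\sigma_\gamma<2^b$ for each $\gamma\in\Gamma$. Any $h\le\ell$ of the curves $C_{\gamma,\sigma_\gamma}$ cover at least $h(\ell-h+1)\ge h$ points. The case $h=\lceil\ell/2\rceil$ shows that any larger number of them cover at least $\ell^2/4\ge|\Gamma|$ points. By Hall's theorem, there are distinct points $g_\gamma\in C_{\gamma,\sigma_\gamma}$. Let $\eta(g_\gamma)=\gamma$, and let $\eta=\circ$ elsewhere. Then $\xi_{\gamma,i}$ agrees with $\eta$ somewhere if and only if the $i$-th digit of $\sigma_\gamma$ is~$1$. So $|\Gamma|\,b=\Omega(T\log T)$ objects are shattered, which gives~\eqref{eq:goal2}. \qed

\subsection*{Proof of Theorem~\ref{th:exceptional}}
We may assume that $F$ is existential. Let $X$ be a shattered set of size~$d$. A \emph{threshold relation} is one of the form $\xi(\x)\le\eta(\y)$ or $\xi(\x)<\eta(\y)$, for arbitrary real functions $\xi$ and~$\eta$. It has at most $d+1$ traces on~$X$. We will use the identity
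\begin{equation}\label{eq:carry}
\lfloor\xi(\x)+\eta(\y)\rfloor=\lfloor\xi(\x)\rfloor+\lfloor\eta(\y)\rfloor+\kappa.
\end{equation}
Here the \emph{carry} $\kappa\in\{0,1\}$ is determined by the threshold relation $\{\xi(\x)\}<1-\{\eta(\y)\}$.

\smallskip
(a) Each inequality that involves the quantified variable $u$ is equivalent to $u\le\lfloor\xi_i(\x)+\eta_i(\y)\rfloor$ or to its negation, with $\xi_i$ and $\eta_i$ affine. The truth value of $F$ is determined by the inequalities without $u$ and by the pairwise comparisons of these floors. The inequalities without $u$ and the carries are at most $t$ threshold relations, so together they have at most $(d+1)^t$ patterns on~$X$. Once the carries are fixed, the comparisons are at most $dt^2$ linear inequalities in the integer vector $(\lfloor\eta_i(\y)\rfloor)_i$, which has at most $t$ coordinates. Hence $2^d\le(d+1)^t(dt^2+1)^t$, and $d=O(t\log t)$.

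The bound $O(\phi)$ is part of Theorem~\ref{th:main}. The lower bound follows from~\eqref{eq:goal2} with $s$ of order $\min\{t,\phi/\log\phi\}$.

\smallskip
(b) Let $Y$ be a finite set of parameters that gives all traces on~$X$. The formula $F$ is a disjunction of at most $2^t$ formulas $F_P$, each stating that a polyhedron $P(x,\y)\subseteq\rr^2$ contains an integer point. Each $P$ is given by $O(1)$ non-strict inequalities that are linear in $(u_1,u_2,x,\y)$. Adding $|u_1|,|u_2|\le B$ with $B$ large changes nothing on $X\times Y$, so we may assume that $P$ is bounded. It suffices to show that $Y$ gives $(2d\phi)^{O(1)}$ traces of $F_P$ on $X$, and $(2d)^{O(1)}$ traces when $n=1$. Indeed, $2^d$ is at most the product of these numbers over all~$P$.

A \emph{direction} is a primitive vector $c\in\zz^2$. The \emph{width} $\wdt_c(x,\y)$ is the length of the interval $c\cdot P(x,\y)$. Call $(x,\y)\in X\times Y$ \emph{hollow} if $P(x,\y)$ is nonempty and has no integer point. By the flatness theorem (see~\cite[\S2]{ES}), each hollow pair has width at most $\omega$ in some direction, where $\omega$ is an absolute constant. We need the following observation.

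\smallskip
$(*)$ \emph{Suppose that some hollow pairs lie on a line, and that each is assigned a direction in which it has width at most~$a$. Then there are two assigned directions such that each of the pairs has width at most $2a$ in one of them.}
\smallskip

To see this, parametrize the line so that the extreme pairs are at $0$ and~$1$. Each $\wdt_c$ is concave and nonnegative on $[0,1]$, since the set of all $(u_1,u_2,x,\y)$ satisfying the inequalities is convex. So for $0\le\sigma\le\sigma^*\le\frac12$ we have
\[
\wdt_c(\sigma^*)\ge\frac{1-\sigma^*}{1-\sigma}\,\wdt_c(\sigma)\ge\frac12\wdt_c(\sigma).
\]
Thus the direction assigned to the last pair in $[0,\frac12]$ works for all pairs in that half. The other half is symmetric.

Next we find a small nonempty set $\cD$ of directions such that every hollow pair has width at most $2\omega$ in one of them. If $n=1$, apply $(*)$ to each line on which $x$ is constant. This gives $|\cD|\le2d$. For general $n$, we get $|\cD|=O(\phi)$ from the following result~\cite[\S3]{ES}. If an integer matrix $A$ has two columns, $O(1)$ rows and bit length $O(\phi)$, and the polyhedra $\{A\uu\le\mathbf b\}$ are bounded, then there is a set of $O(\phi)$ directions that contains a direction of minimal width for every nonempty one of them.

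Fix $\y\in Y$. Since $m=1$, the pairs $(x,\y)$ lie on a line. By $(*)$, there are $c,c'\in\cD$ such that every hollow pair $(x,\y)$ has width at most $4\omega$ in direction $c$ or~$c'$. Let $F_c(x;\y)$ state that $P(x,\y)$ is nonempty, and that it either contains an integer point or has $\wdt_c>4\omega$. For our fixed $\y$, the formulas $F_P$ and $F_c\wedge F_{c'}$ agree on~$X$. There are only $|\cD|^2$ choices of $(c,c')$, so it remains to show that each $F_c$ has $(2d)^{O(1)}$ traces.

After a unimodular substitution, we have $c=(1,0)$. By Fourier--Motzkin elimination, the projection of $P$ to the $u_1$-axis is given by $O(1)$ inequalities, linear in $(u_1,x,\y)$. So both nonemptiness and $\wdt_c>4\omega$ are Boolean combinations of $O(1)$ linear inequalities in $(x,\y)$. Suppose that $\wdt_c\le4\omega$ and that $P$ has an integer point. Then its first coordinate is $u_1=\lfloor L(x,\y)\rfloor-h$, where $L$ is one of the $O(1)$ upper bounds on $u_1$ and $0\le h\le4\omega$. We can then take $u_2=\lfloor L'(u_1,x,\y)\rfloor$, where $L'$ is one of the upper bounds on~$u_2$. Hence $F_c$ is a Boolean combination of $O(1)$ inequalities between terms built from affine functions with $O(1)$ floors. Apply~\eqref{eq:carry} to the floors from the inside out, splitting into cases according to the carries. This writes $F_c$ as a Boolean combination of $O(1)$ threshold relations, and the upper bounds follow.

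For the lower bound when $n\ge2$, take the formula of Case~3 with $s=2$, and exchange objects and parameters. By Assouad's duality~\cite{Ass}, a family of VC-dimension at least $2^h$ has a dual of VC-dimension at least~$h$. So the new formula has VC-dimension $\Omega(\log\phi)$. \qed

\section{Final remarks and open problems}

\subsection{}
Among short existential formulas in two singletons $x$ and $y$, the formula in Theorem~\ref{th:explicit} has as few quantifiers and as few inequalities as possible. With two quantifiers, the VC-dimension is bounded by Theorem~\ref{th:exceptional}. With three inequalities, consider the matrix of coefficients of the quantified variables. If it has rank~$3$, then all eight truth patterns occur for every $(x,y)$, and the formula is constant. Otherwise, a unimodular substitution leaves only two quantified variables, and Theorem~\ref{th:exceptional} applies again.

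\subsection{}
The suggestion in~\cite{NP} that existential short formulas might have small VC-dimension was based on the theorem of Barvinok and Woods~\cite{BW}, by which projections of integer points in polytopes of fixed dimension have short generating functions. Theorem~\ref{th:explicit} shows that efficient counting is compatible with the largest possible order of VC-dimension.

\subsection{}
For types (B), we have found the order of $V(t,\phi)$ when $t$ is fixed and when $t$ is unrestricted, but not in between. For large $t\le\phi/\log\phi$, our arguments give the lower bound $\Omega(t^2\log t)$ and the upper bound $O(t\phi)$. These are the only types for which the joint dependence on large $t$ and $\phi$ remains open.

\subsection{}
We made no attempt to control how the constants depend on the type. It would be interesting to have matching bounds when the blocks grow with~$\phi$. These would connect Theorem~\ref{th:exponent} with the doubly exponential bounds of~\cite{NP,CHM}.

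\end{document}
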